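# The splitting-angle distribution of the standard map at large nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the angle between the covariant Lyapunov vectors of the deterministic Chirikov–Taylor map as the nonlinearity $K$ tends to infinity, in every smooth coordinate system. Away from its peak, $K$ times this distribution converges in total variation to an explicit density, with error $O(K^{-1/3}\log K)$. The convergence holds across the zero angle, and the matching lower bound holds on arbitrarily small scales. The limit is $2/(\pi\cos^2\varphi)$ in the coordinates $(x_n,x_{n-1})$ and $3/(2\pi\sin^2(\varphi-\pi/4))$ in the canonical ones, so near tangencies are asymptotically $3/2$ times as frequent in the latter. No noise is added and no large parameter is excluded.

*Keywords:* covariant Lyapunov vectors, Oseledets splitting, tangencies, local limit theorem, standard map.

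## 1. Introduction

Histograms of the angle between stable and unstable directions are a common test of hyperbolicity [Ginelli *et al.*, 2007]. Sala, Manchein and Artuso [2012] showed numerically, for the standard map with $K\le10$, that the outcome depends on the coordinates. Two linearly related systems give different values and different slopes of the density at zero angle. They explained the slopes heuristically, and asked how the distribution differs between mixed and almost uniform phase spaces.

Several later or related works bear on this distribution. Sala and Artuso [2012] obtained recursions and pointwise approximations for the two directions, and Bloor and Luzzatto [2009] described their finite-time geometry. For randomly perturbed maps there are concentration estimates on the directions [Blumenthal *et al.*, 2017; Tenaglia, 2026]. Bochi and Lessa [2026] showed that for general measurable cocycles the angle can have any law.

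For the unperturbed map, the splitting was proved to exist on a set of positive area only recently [OpenAI, 2026]. Slijepčević [2026] then showed that the entropy is $\log K+O(1)$, which leaves an uncontrolled area $O(1/\log K)$. Near tangencies turn out to have probability of order $1/K$, far below that error. To our knowledge their law has not been derived before.

Here we derive it for all large $K$, whether or not islands are present [Duarte, 1994]. The proof uses one theorem from each of the two 2026 preprints just cited. Sec. 2 fixes the definitions and introduces the limit density. Sec. 3 states and proves the result, and Sec. 4 discusses its scope.

## 2. Covariant Lyapunov vectors and coordinate changes

Let $f$ be a diffeomorphism of $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ preserving the normalized area $m$, and let $\lambda$ be its largest Lyapunov exponent. On the set $\mathcal P$ of Oseledets-regular points with $\lambda>0$, the covariant Lyapunov vectors (CLV) $\mathbf v^u,\mathbf v^s$ span the unstable and stable lines.

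A change of coordinates acts on these lines through its Jacobian matrix $\mathbf M(z)$. We allow any Lipschitz field of invertible matrices, which covers all $C^2$ changes. The *splitting angle* $\varphi(z)\in\mathbb R/\pi\mathbb Z$ is the oriented angle from the line of $\mathbf M\mathbf v^u$ to the line of $\mathbf M\mathbf v^s$. Its distribution is
$$\nu(E)=m\{z\in\mathcal P:\varphi(z)\in E\}.$$

Let $\mathbf c_1,\mathbf c_2$ be the columns of $\mathbf M$, and let $\omega(z)$ be the angle from $\mathbf c_1$ to $\mathbf c_2$. A closed arc $I$ is *admissible* if it avoids all values of $\omega$. Since $\omega$ never vanishes, small arcs around $0$ are admissible.

For $\varphi\in I$ and small $\alpha$, define $\Psi(z,\alpha,\varphi)$ by requiring that the angle from $\mathbf M(1,\alpha)^T$ to $\mathbf M(1,\Psi)^T$ be $\varphi$. The function $\Psi$ and its derivatives in $(\alpha,\varphi)$ are bounded and Lipschitz. At $\alpha=0$ the definition reads $\cot\varphi=\cot\omega+|\mathbf c_1|^2/(\Psi\det\mathbf M)$. Hence
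$$|\partial_\varphi\Psi(z,0,\varphi)|=\rho_1(z,\varphi),\qquad \rho_j(z,\varphi):=\frac{|\mathbf c_j|^2}{|\det\mathbf M|}\,\frac{\sin^2\omega}{\sin^2(\varphi-\omega)}.\tag{1}$$
The limit density will be
$$\rho(\varphi)=\frac1{4\pi^2}\sum_\pm\int_0^{2\pi}\Big[\rho_1\big((\pm\tfrac\pi2,t),\varphi\big)+\rho_2\big((t,\pm\tfrac\pi2),\varphi\big)\Big]dt.\tag{2}$$
For a linear change of coordinates this reduces to
$$\rho(\varphi)=\frac{\operatorname{tr}\mathbf M^T\mathbf M}{\pi|\det\mathbf M|}\,\frac{\sin^2\omega}{\sin^2(\varphi-\omega)}.\tag{3}$$

## 3. Analytical Results

### 3.1. Chirikov–Taylor map

We take the map in the form
$$f(x,y)=(F(x)-y,\;x),\qquad F(x)=2x+K\sin x,$$
and write $\nu_K$ for its angle distribution. The field $\mathbf M$ does not depend on $K$.

**Theorem 1.** *For every $\mathbf M$ and every admissible arc $I$ there are $C$ and $K_0$ such that, for all $K\ge K_0$ and all Borel sets $E\subset I$,*
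$$\big(1-CK^{-1/3}\big)\int_E\rho\,d\varphi\;\le\;K\nu_K(E)\;\le\;\int_E\rho\,d\varphi+CK^{-1/3}\log K.\tag{4}$$
*The peak of the distribution is described by the convergence in measure*
$$K\big(\omega(z)-\varphi(z)\big)\longrightarrow\det\mathbf M\left(\frac1{|\mathbf c_1|^2\cos y}+\frac1{|\mathbf c_2|^2\cos x}\right).\tag{5}$$

Dividing $\nu_K$ by $m(\mathcal P)$ does not affect these statements, by Proposition 8 below.

The coordinates $(x,y)$ correspond to $\mathbf M=\mathrm{Id}$. The canonical coordinates $(x,p)$, with $p=x-y$, correspond to $\mathbf c_1=(1,1)^T$ and $\mathbf c_2=(0,-1)^T$. Eq. (3) gives:

| coordinates | peak $\omega$ | $\rho(\varphi)$ | $\rho(0)$ | $\rho'(0)$ |
|---|---|---|---|---|
| $(x,y)$ | $\pi/2$ | $2/(\pi\cos^2\varphi)$ | $2/\pi$ | $0$ |
| $(x,p)$ | $\pi/4$ | $3/(2\pi\sin^2(\varphi-\pi/4))$ | $3/\pi$ | $6/\pi$ |

These formulas display the features reported by Sala *et al.* [2012]: the two peak positions, a flat minimum at zero in $(x,y)$, and a positive slope in $(x,p)$. They also show that the two profiles agree up to a translation and a constant factor. Among linear changes $\rho(0)\ge2/\pi$, with equality exactly for conformal $\mathbf M$.

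The lower bound in (4) has no additive error, so it remains informative at fixed $K$ as the angle tends to zero.

**Corollary 2.** *For every sufficiently large $K$:*

1. *In the coordinates $(x,y)$, for all $0<\epsilon\le1$,*
$$m\{z\in\mathcal P:|\varphi|<\epsilon\}\ge(1-CK^{-1/3})\,\frac{4\tan\epsilon}{\pi K}.$$
*Hence $1/|\sin\varphi|$ is not integrable, in any $C^1$ coordinates.*
2. *Within $C/K$ of each of the four circles $x=\pm\pi/2$, $y=\pm\pi/2$ there is a closed Lipschitz curve of tangencies, in the following sense. Outside a fraction $CK^{-1/3}$ of its length, every point carries a nonzero vector that is exponentially contracted in both time directions.*

### 3.2. Linearized orbits

From now on $K$ is large, and $C$ denotes constants independent of $K$. Put $\mu=K+4$ and $V=F'=2+K\cos x$.

An orbit is a sequence with $x_{n+1}+x_{n-1}=F(x_n)$ modulo $2\pi$. We label it by $\zeta=(x_0,x_1)$ and measure the angle at $z=(x,y)=(x_1,x_0)$. We say that *time $n$ lies in* a set if $(x_n,x_{n+1})$ does. Time shifts preserve $m$. So does the reversal $n\mapsto1-n$, which exchanges the two coordinates and the two CLV.

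Write $V_n=V(x_n)$. A *solution* is a sequence with
$$\xi_{n+1}+\xi_{n-1}=V_n\xi_n.$$
It represents the tangent vector $(\xi_1,\xi_0)$ at $z$, and $\xi^u,\xi^s$ denote the solutions representing the CLV. The norm $\|\xi\|_n=\max(|\xi_n|,|\xi_{n+1}|)$ changes by a factor at most $\mu$ per step. The Wronskian of two solutions is constant. Let $T_{i,j}$ be the matrix taking $(\xi_{i+1},\xi_i)$ to $(\xi_{j+1},\xi_j)$.

The two quoted results are the following.

**Theorem A** [Slijepčević, 2026]. *There is a constant $C_0$ such that $\int\lambda\,dm\ge\log\mu-C_0$ for all large $K$.*

**Theorem B** ([OpenAI, 2026], "Cancellation estimate"; also in [Slijepčević, 2026]). *There are $\delta,\gamma,C>0$ such that, for all large $K$, all $i$ and all $n\ge1$,*
$$m\Big\{\|T_{i,i-n}\|,\|T_{i,i+n}\|\ge\mu^{(1-\delta)n},\ \ \|T_{i-n,i+n}\|\le\mu^{\delta n}\Big\}\le Ce^{-\gamma n}.$$

We may assume $\delta\le1$. Fix the constants
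$$\kappa=\delta/100,\qquad J=\lceil4/\kappa\rceil,\qquad r=\lceil4J/\kappa\rceil,\qquad N=(J+1)(r+1).$$

We shall repeatedly use the *maximal inequality* of ergodic theory. For $g\ge0$, the orbits on which the average of $g$ over some interval of times containing $0$ exceeds $c$ have measure at most $2c^{-1}\int g\,dm$.

Let $\theta\in[2/3,\,1-10\kappa]$. For $A=1,2$, let $G_A$ be the compact set of labels that admit a solution $\sigma$ with
$$\sigma_0=1,\qquad|\sigma_n|\le A\mu^{-\theta n}\quad(n\ge1).$$
This solution is unique, by constancy of the Wronskian. Almost every point of $G_2$ lies in $\mathcal P$, and there $\sigma$ is proportional to $\xi^s$. Put $B_\theta=1-m(G_1)$.

Call time $n$ *future-good* if $(x_n,x_{n+1})\in G_2$, and *past-good* if $(x_{n+1},x_n)\in G_2$. On $\mathcal P$ these properties imply, respectively,
$$\|\xi^s\|_{n+k}\le2\mu^{-\theta k}\|\xi^s\|_n,\qquad\|\xi^u\|_{n-k}\le2\mu^{-\theta k}\|\xi^u\|_n\qquad(k\ge0).\tag{6}$$

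**Lemma 3.** $B_\theta\le C/\log K$.

*Proof.* On $\mathcal P$ define the deficits
$$D_k=1+\log_\mu\big(\|\xi^s\|_{k+1}/\|\xi^s\|_k\big)\in[0,2].$$
Their time average is $1-\lambda/\log\mu$. Theorem A therefore gives $m(\mathcal P^c)+\int_{\mathcal P}D_0\,dm\le C_0/\log\mu$.

By the maximal inequality, outside a set of measure $C/\log K$ we have $\sum_{0\le k<n}D_k\le(1-\theta)n$ for all $n\ge1$. This means $\|\xi^s\|_n\le\mu^{-\theta n}\|\xi^s\|_0$. The case $n=1$ forces $\|\xi^s\|_0=|\xi^s_0|$, so the orbit lies in $G_1$. ∎

### 3.3. A Lipschitz foliation containing the stable curves

For $A=1,2$, let $X_A$ be the set where $|V_k|\ge K^{1-\kappa}/A$ for all $1\le k\le r$.

**Lemma 4.** *There is a function $S$ on $\mathbb T^2$ that equals $\sigma_1$ on $G_2$, and whose maximum modulus and Lipschitz constant are at most $CK^{-1/3}$. Call* leaves *the integral curves of $dx_1/dx_0=S$. Over an $x_0$-distance at most $20$, a leaf starting in $G_1$ stays in $G_2$, and a leaf starting in $X_1$ stays in $X_2$.*

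*Proof. Stable curves.* Fix $\zeta\in G_1$. Let $t$ be the solution with $t_0=0$ and $t_1=1$, so that $|t_n|\le\mu^{n-1}$. The sequence
$$(\mathcal Gg)_n=\sum_{l\ge1}t_{\min(n,l)}\,\sigma_{\max(n,l)}\,g_l$$
vanishes at $n=0$ and solves $V_nu_n-u_{n+1}-u_{n-1}=g_n$ for $n\ge1$. If $|g_l|\le\mu^{1-2\theta l}$, its $l$-th term is at most $\mu^{-\theta n}\mu^{(1-2\theta)l}$. Therefore
$$|(\mathcal Gg)_n|\le2\mu^{-1/3}\mu^{-\theta n}.\tag{7}$$

Put $R_n(v)=F(x_n+v)-F(x_n)-V_nv$, so that $|R_n(v)|\le Kv^2/2$ and $|R_n'(v)|\le K|v|$. Use the norm $\sup_{n\ge1}\mu^{\theta n}|u_n|$. For $|h|\le20$, (7) shows that
$$u\mapsto h\sigma-\mathcal G\big(R_n(u_n)\big)_{n\ge1}$$
is a $C^1$ contraction of the ball of radius $21$, with constant $O(K^{-1/3})$.

Its fixed point $u(h)$, completed by $u_0=h$, gives an orbit $x_n+u_n(h)$. The derivative $\partial_hu$ is a solution along that orbit, with initial value $1$ and norm at most $2$. Thus $h\mapsto(x_0+h,\,x_1+u_1(h))$ is a curve through $\zeta$, contained in $G_2$, whose slope at each point is the value of $\sigma_1$ at that point.

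*Comparison of slopes.* At a point of $X_2$, take the solution with $\sigma_0=1$ and $\sigma_{r+1}=0$. Backward recursion shows that it exists and that $|\sigma_k|\le\mu^{-\theta k}$ for $k\le r+1$. Assign the tolerance $e=\mu^{-r}$ to such a pair $(\zeta,\sigma)$. Assign $e=0$ to the pairs in the definition of $G_2$.

For two pairs of either kind, $W_n=\sigma_{n+1}\sigma'_n-\sigma_n\sigma'_{n+1}$ satisfies
$$W_0=\sigma_1-\sigma'_1,\qquad W_n-W_{n-1}=(V_n-V'_n)\sigma_n\sigma'_n,$$
where primes refer to the second pair. In the maximum distance, $|V_n-V'_n|\le\mu^n|\zeta-\zeta'|$. Sum up to infinity if both tolerances vanish. Otherwise sum up to $n=r$ and use $|W_r|\le\mu^{-r}$. In both cases
$$|\sigma_1-\sigma'_1|\le\ell|\zeta-\zeta'|+\max(e,e'),\qquad\ell=8\mu^{-1/3}.$$

*Extension.* As in [McShane, 1934], set
$$S(\zeta)=\inf\big(\sigma'_1+e'+\ell|\zeta-\zeta'|\big),$$
where the infimum runs over all pairs. Then $S$ is $\ell$-Lipschitz, and $|S(\zeta)-\sigma_1|\le e$ for every pair. In particular $|S|\le CK^{-1/3}$. By uniqueness for Lipschitz differential equations, the stable curves constructed above are leaves.

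Finally, while a leaf remains in $X_2$, for $1\le k\le r$ we have
$$|dx_k/dx_0|=|\sigma_k+(S-\sigma_1)t_k|\le2\mu^{-\theta}.$$
Over a distance $20$, each $V_k$ then changes by at most $40K^{1/3}<K^{1-\kappa}/4$. A leaf starting in $X_1$ therefore cannot leave $X_2$. ∎

Call a time *doubly bad* if it is neither future-good nor past-good. Let $Z$ be the set of points of $X_1$ for which time $0$ is doubly bad. Part (ii) of the next lemma plays the role of the bridge estimate of [OpenAI, 2026], but treats all time scales at once.

**Lemma 5.**

*(i) If $g$ is $1$-Lipschitz on $[0,2\pi]$, then $(g(t),t)\in G_2$ outside a set of $t$ of length at most $CB_\theta$.*

*(ii) $m(Z)\le CB_\theta\,m(X_2\setminus G_1)$.*

*Proof.* (i) By Fubini's theorem, some circle $x_0=x_*$ meets the complement of $G_1$ in length at most $2\pi B_\theta$. Choose the lift of $x_*$ within $\pi$ of $g(0)$, and slide each point $(g(t),t)$ along its leaf to the line $x_0=x_*$.

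By Gronwall's inequality and the bounds on $S$, this map has difference quotients in $[1/2,2]$. Its image covers the circle at most twice. By Lemma 4, it sends points outside $G_2$ to points outside $G_1$. This proves (i).

(ii) Foliate $[0,2\pi]\times\mathbb T$ by leaves. In the coordinates given by $x_0$ and the initial height of the leaf, the density of area with respect to the product measure changes by a factor between $1/2$ and $2$.

By Lemma 4, a leaf that meets $Z$ lies entirely in $X_2\setminus G_1$. By (i) with the coordinates exchanged, the points of this leaf that are not past-good have length at most $CB_\theta$. Integrating over leaves proves (ii). ∎

### 3.4. Critical sites

Call the site $n$

- *weak* if $|V_n|<K^{1-\kappa}$,
- *critical* if $|V_n|<K^{1/3}$,
- *singular* if $|V_n|<8K^{-1/3}$.

Let $\Omega$ be the set of orbits for which the window of sites $1,\dots,N$ contains a singular site, or two critical sites, or more than $J$ weak sites.

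**Lemma 6.** $m(\Omega)\le CK^{-4/3}$.

*Proof.* The set $\{|V|\le v\}$ has length at most $Cv/K$, which handles singular sites.

Next, let $0\le n\le N$, let $E,E'\subset\mathbb T$, and prescribe $j$ of the sites $1,\dots,n$. We claim that
$$m\left\{\begin{array}{l}x_0\in E,\ x_{n+1}\in E',\ \text{no site in }[1,n]\text{ is critical},\\ \text{the }j\text{ prescribed sites are weak}\end{array}\right\}\le C|E||E'|K^{-\kappa j}.\tag{8}$$

For $1\le k\le n$, confine $x_k$ to one of the at most four arcs on which $v_k\le|V|<2v_k$, where $v_k$ is a power of $2$ times $K^{1/3}$. Lift these arcs to $\mathbb R$ and fix $x_0,x_{n+1}\in[0,2\pi)$. The image under $F$ of the $k$-th arc has length at most $Cv_k^2/K$. So the integer
$$\big(F(x_k)-x_{k-1}-x_{k+1}\big)/2\pi$$
takes at most $C(v_k^2/K+1)$ values.

These integers determine the orbit segment. Indeed, the difference of two segments with the same integers solves a Dirichlet problem whose diagonal coefficients exceed $2$ in modulus, and hence vanishes. Moreover $|\partial x_{n+1}/\partial x_1|\ge\prod_k(v_k-1)$.

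Changing variables from $x_1$ to $x_{n+1}$ now bounds the measure by
$$C|E||E'|\prod_k\big(v_k/K+1/v_k\big).$$
Summing over $v_k$ gives $O(1)$ for each site and $O(K^{-\kappa})$ for each prescribed site. This proves (8).

If the window has two critical sites, apply (8) between two successive ones, with $|E|,|E'|\le CK^{-2/3}$. Otherwise, if it has more than $J$ weak sites, some stretch free of critical sites contains at least $J/2$ of them. Then (8) gives $CK^{-\kappa J/2}\le CK^{-2}$. ∎

Say that a solution *rises* at time $n$ if $|\xi_{n+1}|\ge\frac12K^{1/3}|\xi_n|$. Let $Q\subset\mathcal P$ be the set where $\xi^s$ rises at time $0$, and put
$$q=m(Q)+m(\mathcal P^c).$$
The ratios $s_n=\xi^s_{n+1}/\xi^s_n$ satisfy $s_{n-1}=1/(V_n-s_n)$. Hence, on $\mathcal P$,
$$\text{time }n\text{ not in }Q\text{ and site }n\text{ not critical}\ \Longrightarrow\ |s_{n-1}|\le2/|V_n|.\tag{9}$$

**Lemma 7.** *The points outside $G_1$ that satisfy $|V_k|\ge2\mu^\theta$ for $1\le k\le r$ have measure at most $C(q+K^{-4/3})$.*

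*Proof.* At a cost $Cq$, assume that the orbit lies in $\mathcal P$ and that none of the times $1,\dots,r$ lies in $Q$. By (9), $|\xi^s_n|\le\mu^{-\theta n}|\xi^s_0|$ for $n\le r$. So this bound must fail at some $n>r$, and then $\sum_{0\le k<n}D_k>10\kappa n$.

By (9) again, $D_k\le2\kappa$ unless $k+1$ or $k+2$ is a weak site or a time in $Q$. Since $D_k\le2$, more than $4\kappa n$ of the deficits exceed $2\kappa$. Thus $[1,n+1]$ contains more than $\kappa n$ times in $Q$, or more than $\kappa n$ weak sites.

In the second case, count the weak sites in the windows $[i+1,i+N]$ for $1-N\le i\le n$. Each site of $[1,n+1]$ is counted $N$ times. So the number of these times $i$ that lie in $\Omega$ is at least
$$\kappa n-J(n+N)/N\ge\kappa n/2.$$
In both cases the maximal inequality and Lemma 6 give the stated bound. ∎

### 3.5. The stable vector rarely grows

Theorem A by itself does not exclude long episodes, of total area much larger than $1/K$, during which the CLV are nearly parallel or have exchanged roles. The next estimate excludes them.

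**Proposition 8.** $q\le CK^{-4/3}\log K$ and $B_{2/3}\le CK^{-1/3}$.

*Proof.* Take $\theta=1-10\kappa$. A window of $N$ sites with at most $J$ weak ones contains $r$ consecutive sites that are not weak. Consequently
$$\text{any }N\text{ consecutive doubly bad times include a time in }Z\cup\Omega.\tag{10}$$
Almost every orbit outside $\mathcal P$ is doubly bad at all times, so $m(\mathcal P^c)\le Nm(Z\cup\Omega)$.

Now take an orbit in $Q$. Let $\beta\ge0$ be the first time at which $\|\xi^s\|_n$ attains its maximum over $n\ge0$. Put $L=(10/\gamma)\log K$.

*Early maximum: $\beta\le L$.* Suppose that the sites $1,\dots,\beta+2$ include no singular site and no two adjacent critical sites. Let $\xi^s$ rise at a time $j\in[0,\beta]$, so that $|1/s_j|\le2K^{-1/3}$.

If site $j+1$ is not critical, then $\xi^s$ rises at $j+1$. If it is critical, then $|s_{j+1}|\ge6K^{-1/3}$ and $|s_{j+2}|\ge\frac56K^{1/3}$. In that case $\xi^s$ rises at $j+2$, and $|s_{j+1}s_{j+2}|\ge5$.

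Either way, the norm at the new rising time exceeds all the norms from time $j$ up to it. Starting at $j=0$ and iterating, we pass $\beta$ and contradict maximality. Hence one of the times $0,\dots,\beta+1$ lies in $\Omega$. These orbits have measure at most $CK^{-4/3}\log K$.

*Late maximum: $\beta>L$.* Put $b=\lfloor\kappa\beta\rfloor$ and $n=\lfloor\beta/4\rfloor$, and normalize $\|\xi^s\|_\beta=\|\xi^u\|_\beta=1$.

Suppose first that $[0,2\beta]$ contains $b$ consecutive doubly bad times. By (10), a proportion of its times bounded below independently of $K$ lies in $Z\cup\Omega$. By the maximal inequality, such orbits have measure at most $Cm(Z\cup\Omega)$. Assume from now on that there is no such run.

By (6) and the choice of $\beta$, no time in $[\beta-b,\beta-1]$ is future-good. So one of these times is past-good, and (6) gives
$$\|\xi^u\|_{\beta-k}\le2\mu^{2b-\theta k}\qquad(k\ge0).\tag{11}$$
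Since $\|\xi^s\|_0\le1$, the Wronskian $W$ of $\xi^u$ and $\xi^s$, evaluated at time $0$, satisfies $|W|\le4\mu^{2b-\theta\beta}$.

At time $\beta$, match $\xi^u$ with a multiple of $\xi^s$ at an entry where $\xi^s$ has modulus $1$. This gives $\xi^u=c\,\xi^s+\chi$, with $|c|\le1$ and $\|\chi\|_\beta=|W|$. As $\theta\ge0.9$ and $\kappa\le0.01$, it follows that
$$\|\xi^u\|_{\beta+k}\le\|\xi^s\|_{\beta+k}+\mu^{-n}\le2\qquad(0\le k\le n).\tag{12}$$

By (6) and (12), no time in $[\beta+1,\beta+b]$ is past-good. So one of these times is future-good, and $\|\xi^s\|_{\beta+n}\le2\mu^{2b-\theta n}$. Combining this with (11), (12) and $b\le5\kappa n$, we obtain
$$\|\xi^u\|_{\beta\pm n}\le3\mu^{-(1-20\kappa)n}.\tag{13}$$

A matrix of determinant one has the same norm as its inverse, so $\|T_{\beta,\beta\pm n}\|\ge\mu^{(1-\delta)n}$. Choose a solution $\eta$ with $\|\eta\|_\beta=1$ whose Wronskian with $\xi^u$ is $1$. Expanding in the basis $\xi^u,\eta$, and using (13) and $\|\eta\|_{\beta\pm n}\le\mu^n$, gives
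$$\|T_{\beta-n,\beta+n}\|\le C\big(\|\eta\|_{\beta-n}\|\xi^u\|_{\beta+n}+\|\xi^u\|_{\beta-n}\|\eta\|_{\beta+n}\big)\le C\mu^{20\kappa n}\le\mu^{\delta n}.$$
This is the event of Theorem B. The orbits concerned have total measure at most $\sum_{\beta>L}Ce^{-\gamma\beta/5}\le CK^{-2}$.

*Conclusion.* We have shown that $q\le Cm(Z)+CK^{-4/3}\log K$. Since $K^{1-\kappa}/2\ge2\mu^\theta$, Lemmas 3, 5(ii) and 7 give
$$m(Z)\le\frac C{\log K}\big(q+K^{-4/3}\big).$$
For large $K$ the term in $q$ is absorbed on the left, which proves the first bound.

For the second bound, apply Lemma 7 with $\theta=2/3$. The condition on $V_1,\dots,V_r$ fails on a set of measure at most $CK^{-1/3}$. ∎

### 3.6. Proof of Theorem 1 and Corollary 2

From here on $\theta=2/3$, and constants may depend on $\mathbf M$ and $I$.

**Lower bound.** Let $\Gamma$ be the set of $z=(x,y)$ for which both $(x,y)$ and $(x,F(x)-y)$ lie in $G_2$. These two labels describe the past and the future of the site $x_1=x$. Almost everywhere on $\Gamma$,
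$$\mathbf v^u\parallel\big(1,\ S(x,y)\big),\qquad\mathbf v^s\parallel\big(1,\ V(x)-S(x,F(x)-y)\big).$$
So the splitting angle equals a given $\varphi\in I$ exactly when
$$V(x)=S\big(x,F(x)-y\big)+\Psi\big(z,S(x,y),\varphi\big).\tag{14}$$

Since $S$ is defined everywhere, (14) makes sense on the whole torus, and its right-hand side is bounded independently of $K$. Consider one of the strips $|x\mp\pi/2|\le A/K$, with $A$ a sufficiently large constant. On this strip $|V'|=K+O(1)$, and $V$ covers the range of the right-hand side. Also $F$ has bounded derivative there, so the right-hand side is Lipschitz in $(x,y)$, uniformly in $K$.

Hence (14) has exactly one root $x=g(y,\varphi)$ in the strip. This root is $C/K$-Lipschitz in $y$, and it is Lipschitz and injective in $\varphi$. By (1) and $|S|\le CK^{-1/3}$, almost everywhere
$$|\partial_\varphi g|=\frac{1+O(K^{-1/3})}K\,\rho_1\big((\pm\tfrac\pi2,y),\varphi\big).\tag{15}$$

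Fix any $\varphi\in I$. Lemma 5(i) applies to the curve $y\mapsto(g,y)$. It also applies to the curve $y\mapsto(g,F(g)-y)$, because $y\mapsto F(g)-y$ is a homeomorphism of the circle with difference quotients $-1+O(1/K)$. By Proposition 8,
$$\big|\{y:\ (g(y,\varphi),y)\notin\Gamma\}\big|\le CK^{-1/3}\qquad\text{for every }\varphi\in I.\tag{16}$$

Change variables from $x$ to $\varphi$ at fixed $y$. The points of $\Gamma$ in the strip whose angle lies in $E$ have measure
$$\frac1{4\pi^2}\int_E\int_0^{2\pi}\mathbf 1_\Gamma(g,y)\,|\partial_\varphi g|\,dy\,d\varphi\ \ge\ \frac{1-CK^{-1/3}}{4\pi^2K}\int_E\int_0^{2\pi}\rho_1\big((\pm\tfrac\pi2,y),\varphi\big)\,dy\,d\varphi.$$
Here we used (15), (16), and the fact that $\rho_1$ is bounded above and below on $I$.

Time reversal exchanges $x$ with $y$ and $\mathbf c_1$ with $\mathbf c_2$, and changes the signs of $\varphi$ and $\omega$. It therefore gives the same bound, with $\rho_2$, in the strips around $y=\pm\pi/2$.

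The four sets so obtained are disjoint. Indeed, $(x,y)\in G_2$ implies $V(y)\sigma_1=1+\sigma_2$, and hence $|V(y)|\ge\mu^{2/3}/4$. Adding the four contributions gives the left inequality in (4).

**Upper bound.** Discard the following orbits:

- those outside $\mathcal P$;
- those for which time $1$ or time $2$ lies in $Q$, together with their time reversals;
- those with two adjacent critical sites among $-1,0,1,2$.

By Lemma 6 and Proposition 8, the discarded set has measure at most $CK^{-4/3}\log K$.

On the remaining orbits, $\mathbf v^s\parallel(1,V(x)-s_1)$. If site $1$ is not critical, this line and the line of $(1,V(x))$ are both within angle $2K^{-1/3}$ of the vertical. If site $1$ is critical, then site $2$ is not, and (9) gives $|s_1|\le2K^{-1/3}$. In both cases $\mathbf v^s$ is within angle $CK^{-1/3}$ of $(1,V(x))$. By reversal, $\mathbf v^u$ is within angle $CK^{-1/3}$ of $(V(y),1)$.

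At least one of the sites $0,1$ is not critical. Suppose it is site $0$, so that $\mathbf v^u$ is within angle $CK^{-1/3}$ of $(1,0)$. Then $\varphi(z)\in I$ implies $V(x)\in\Psi(z,0,I')$, where $I'$ is the $CK^{-1/3}$-neighbourhood of $I$.

It follows that $x$ is within $C/K$ of $\pm\pi/2$, and that $V(x)$ is within $C/K$ of the interval $\Psi((\pm\frac\pi2,y),0,I')$. By (1), for each $y$ and each sign, such $x$ fill a length at most
$$\frac1K\left(\int_I\rho_1\big((\pm\tfrac\pi2,y),\varphi\big)\,d\varphi+CK^{-1/3}\right).$$

Integrating over $y$, and adding the symmetric case and the discarded set, proves the right inequality in (4) for $E=I$. Subtracting the lower bound for $I\setminus E$ proves it for every Borel $E\subset I$.

**The peak.** Outside a set of measure $O(K^{-1/3})$, both $(x,y)$ and $(y,x)$ lie in $G_2$. The identity $V_1\sigma_1=1+\sigma_2$ then gives $\mathbf v^u\parallel(1,\alpha)$ and $\mathbf v^s\parallel(\alpha',1)$, with
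$$\alpha=\frac{1+o(1)}{V(y)},\qquad\alpha'=\frac{1+o(1)}{V(x)}.$$
Expanding the angle,
$$\omega-\varphi=\det\mathbf M\left(\frac{\alpha}{|\mathbf c_1|^2}+\frac{\alpha'}{|\mathbf c_2|^2}\right)+O(\alpha^2+\alpha'^2),$$
which yields (5). ∎

**Proof of Corollary 2.** Part 1 is the lower bound in (4) with $I=[-1,1]$. A $C^1$ change of coordinates multiplies $|\sin\varphi|$ by a factor bounded above and below, so non-integrability holds in all such coordinates.

For part 2, take the curves $x=g(y,0)$ and their reflections. Since $\Psi(z,\alpha,0)=\alpha$, at their points in $\Gamma$ Eq. (14) says that the forward and backward decaying solutions coincide. Eq. (16) bounds the length of the remaining points. ∎

## 4. Conclusions

At large nonlinearity, the splitting angle of the standard map follows an explicit law in every smooth coordinate system. In linear coordinates, the limit density of near tangencies is $\operatorname{tr}(\mathbf M^T\mathbf M)/(\pi K|\det\mathbf M|)$. Its value depends on the coordinates, while its positivity and its order $1/K$ do not. The law holds for all large $K$. On admissible arcs, any difference between mixed and almost uniform phase spaces is therefore confined to a total mass $O(K^{-4/3}\log K)$.

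The result has two limitations. The threshold $K_0$ inherited from Theorem A is enormous, so nothing is proved at the parameters used in simulations. Also, the two bounds in (4) match only on sets of angles of length much larger than $K^{-1/3}\log K$; on smaller scales we prove only the lower bound. Whether sticky orbits near islands make the density unbounded at zero for a fixed $K$ remains open.
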